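\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\Rea}{{\mathbb R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\boxx}{box}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{The boxicity of simplicial complexes with small missing faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $d$-boxicity of a simplicial complex $X$ is the least number of nerves of convex sets in $\mathbb{R}^d$ whose intersection is $X$. Lew proved the sharp upper bound $\frac{1}{d+1}\binom nd$ for complexes with $n$ vertices whose missing faces have dimension at most $d$.

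We treat complexes whose missing faces have dimension at most $k$, for any $k\le d$. For each fixed $k$, their largest $d$-boxicity has order $(n/d)^k$ in the whole range $k\le d\le n$. When $n/d$ is large in terms of $k$, we prove the upper bound $\frac{C}{k+1}\binom nk/\binom dk$ with an absolute constant $C$, and for $d\ge k^2$ we show that this is optimal up to the value of $C$. The lower bounds hold even for intersections of $d$-Leray complexes. The upper bound rests on an extension of Pikhurko's theorem on Tur\'an systems to lottery designs with arbitrary block size.
\end{abstract}

\section{Introduction}

The \emph{boxicity} of a graph $G$ is the least number of interval graphs whose intersection is $G$. It was defined by Roberts \cite{roberts}, who showed that it is at most $\lfloor n/2\rfloor$ for a graph with $n$ vertices, and that this bound is attained.

The \emph{nerve} of a family of sets $\{C_v\}_{v\in V}$ is the simplicial complex formed by all $\sigma\subset V$ with $\bigcap_{v\in\sigma}C_v\ne\emptyset$. Nerves of finite families of compact convex sets in $\Rea^d$ are called \emph{$d$-representable}. Following Lew \cite{lew}, the \emph{$d$-boxicity} $\boxx_d(X)$ of a complex $X$ is the least $t\ge1$ for which $X$ is an intersection of $t$ complexes that are $d$-representable. Boxicity of graphs corresponds to clique complexes and $d=1$.

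The inclusion minimal non-faces of $X$ are its \emph{missing faces}, and $h(X)$ denotes their largest dimension. By Helly's theorem, $\boxx_d(X)$ can be finite only if $h(X)\le d$. Improving on work of Witsenhausen \cite{witsenhausen}, Lew obtained the following extension of Roberts' bound:

\begin{theorem}[Lew \cite{lew}]\label{thm:lew}
Every complex $X$ with $n$ vertices and $h(X)\le d$ satisfies
\[
\boxx_d(X)\le\left\lfloor\frac1{d+1}\binom nd\right\rfloor .
\]
Among the complexes with $h(X)=d$, the value $\frac1{d+1}\binom nd$ is attained precisely by those whose missing faces form a Steiner $(d,d+1,n)$-system.
\end{theorem}

In Theorem \ref{thm:lew} the number $d$ plays two roles: it bounds the dimension of the missing faces, and it is the dimension of the convex sets. Here we separate them. For $1\le k\le d\le n$, let
\[
b(n,k,d)=\max\{\boxx_d(X):\ X\text{ has $n$ vertices and }h(X)\le k\}.
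\]
Theorem \ref{thm:lew} concerns the diagonal $d=k$. By taking products of $\lfloor d/k\rfloor$ representations at a time, it also gives $b(n,k,d)=O_k(n^k/d)$. Its lower bound does not apply once $d>k$. Our main result determines the order of $b(n,k,d)$:

\begin{theorem}\label{thm:main}
Let $1\le k\le d\le n$.
\begin{enumerate}
\item There is $c_k>0$, depending only on $k$, such that
\[
c_k\left(\frac nd\right)^k\le b(n,k,d)\le\left(\frac{9n}d\right)^k .
\]
\item There is an absolute constant $C$ such that, if $n/d$ is sufficiently large in terms of $k$, then
\[
\frac{1}{e(k+1)}\left(\frac nd\right)^k\le b(n,k,d)\le\frac{C}{k+1}\cdot\frac{\binom nk}{\binom dk}\le \frac{Ce^{k^2/d}}{k+1}\left(\frac nd\right)^k .
\]
\item Let $\varepsilon>0$. If $n/d$ is sufficiently large in terms of $\varepsilon$ alone, then $b(n,k,d)\ge (n/d)^{(1-\varepsilon)k}$.
\end{enumerate}
\end{theorem}

Thus, up to an absolute constant, passing from $\Rea^k$ to $\Rea^d$ divides Lew's bound by $\binom dk$. For $d\ge k^2$ and large $n/d$ we get
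\[
b(n,k,d)=\Theta\left(\frac1{k+1}\left(\frac nd\right)^k\right)
\]
with absolute implied constants. Parts 1 and 3 give $b(n,k,d)=(n/d)^{(1+o(1))k}$ as $n/d\to\infty$, uniformly in $k$ and $d$.

Fix a field of coefficients. A complex is \emph{$d$-Leray} if the reduced homology of each of its induced subcomplexes vanishes in all dimensions $d$ and higher. Every $d$-representable complex is $d$-Leray (see \cite{wegner75}), so the lower bounds in Theorem \ref{thm:main} are consequences of a topological statement:

\begin{theorem}\label{thm:lower}
Let $0<\varepsilon<1$ and $1\le k\le d$. In each of the following cases there is a complex with $n$ vertices, with all missing faces of dimension $k$, that is not an intersection of fewer than $t$ complexes that are $d$-Leray:
\begin{enumerate}
\item $n/d$ is sufficiently large in terms of $k$ and $\varepsilon$, and $t=\frac{1-\varepsilon}{k+1}\left(\frac{kn}{(k+1)d}\right)^k$.
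\item $n/d$ is sufficiently large in terms of $\varepsilon$, and $t=(n/d)^{(1-\varepsilon)k}$.
\end{enumerate}
\end{theorem}

The \emph{lottery number} $L(n,k,d)$ is the least number of subsets of size at most $d$ (called \emph{blocks}) of an $n$-set such that every $(k+1)$-subset has at least $k$ elements in some block; see \cite{fsz,sidorenko}. A simple variant of Lew's geometric construction gives $b(n,k,d)\le L(n,k,d)$, and the upper bound in part 1 of Theorem \ref{thm:main} follows at once. The factor $\frac1{k+1}$ in part 2 needs the next result:

\begin{theorem}\label{thm:lottery}
There is an absolute constant $C$ such that, if $d\ge k\ge 1$ and $n/d$ is sufficiently large in terms of $k$, then
\[
L(n,k,d)\le\frac{C}{k+1}\cdot\frac{\binom nk}{\binom dk}.
\]
\end{theorem}

A block takes care of at most $\binom dk(n-k)$ sets of size $k+1$, so $L(n,k,d)\ge\frac1{k+1}\binom nk/\binom dk$. Hence Theorem \ref{thm:lottery} is optimal up to $C$ for all $d\ge k$. R\"odl's covering theorem \cite{rodl} gives the bound without the factor $\frac1{k+1}$. The case $d=k$, that of Tur\'an systems, is due to Pikhurko \cite{pikhurko}, who thereby disproved a conjecture of de Caen; see \cite{gkpw} for a better constant. Our proof follows the pattern of Pikhurko's recursion. The additional difficulty is that the $k$-sets of the Tur\'an system have to fit efficiently into blocks of size $d$.

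Section \ref{sec:prelim} collects the known results that we use. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. Section \ref{sec:bets} develops a method for constructing coverings, and Section \ref{sec:upper} applies it to prove Theorem \ref{thm:lottery}. We deduce Theorem \ref{thm:main} in Section \ref{sec:box}, and describe what remains open in Section \ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

We write $X[W]$ for the subcomplex of $X$ induced by $W$. If $X$ has vertex set $V$, let $\Gamma(X)$ be the complex whose simplices are the families of missing faces of $X$ with union different from $V$.

\begin{theorem}[Bj\"orner, Butler, Matveev \cite{bbm}]\label{thm:bbm}
If $V\notin X$, then $\tilde H_i(X)\cong\tilde H_{|V|-i-3}(\Gamma(X))$ for all $i\ge0$.
\end{theorem}

The following consequence is all the topology that we need. The homology computation in it is known; for its algebraic form see Lin and McCullough \cite{lm}.

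\begin{lemma}\label{lem:private}
Let $X\subset Y$ be complexes on the same vertex set, where $Y$ is $d$-Leray. Let $\tau_1,\dots,\tau_m\notin Y$ be missing faces of $X$, with union $W$. Assume that $W$ contains no other missing face of $X$, and that each $\tau_i$ has a vertex lying in none of the others. Then $|W|-m\le d$.
\end{lemma}
\begin{proof}
We may assume $|W|>m\ge1$. A subset of $W$ that is not in $X$ contains some $\tau_i$, so it is not in $Y$. Hence $Y[W]=X[W]$. The complex $\Gamma(X[W])$ consists of all proper subfamilies of $\{\tau_1,\dots,\tau_m\}$, so it has non-zero reduced homology in dimension $m-2$. By Theorem \ref{thm:bbm}, $\tilde H_{|W|-m-1}(Y[W])\ne0$, and therefore $|W|-m-1<d$.
\end{proof}

We also use a weak form of Kahn's fractional version of the Frankl--R\"odl--Pippenger theorem:

\begin{theorem}[Kahn \cite{kahn}; see also \cite{kk}]\label{thm:kahn}
For every $R$ there is $\eta>0$ with the following property. Let the edges of a hypergraph have size at most $R$ and carry non-negative weights with sum $w$. Assume that the edges containing any given vertex have total weight at least $1$, and that the edges containing any two given distinct vertices have total weight at most $\eta$. Then the vertices can be covered by at most $2w$ edges.
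\end{theorem}

For the inequalities of Chernoff and Harris and the bounded differences inequality, see \cite{as}. In particular, a binomial variable $Z$ with mean at most $\mu$ satisfies
\begin{equation}\label{eq:chernoff}
\Pr(Z\ge x)\le(e\mu/x)^x,\qquad \Pr(Z\ge(1+\eta)\mu)\le e^{-\eta^2\mu/3}
\end{equation}
for $x>0$ and $0<\eta<1$.

\section{Lower bounds for intersections of Leray complexes}\label{sec:lower}

This section is devoted to Theorem \ref{thm:lower}. Put $r=k+1$. For a family $\cM$ of $r$-subsets of $V$, let $X_\cM$ be the complex on $V$ whose set of missing faces is $\cM$. If $X_\cM=\bigcap_iY_i$, then $\cM=\bigcup_i(\cM\setminus Y_i)$. So we look for a large family $\cM$ such that $\cM\setminus Y$ is small for every $d$-Leray complex $Y\supset X_\cM$.

Call $\cM$ \emph{$(\alpha,s)$-sparse} if every set $W$ with $|W|\le s$ contains at most $\alpha|W|$ members of $\cM$. Call it \emph{$\delta$-separated} if $|\tau\setminus\tau'|\ge\delta r$ for all distinct $\tau,\tau'\in\cM$. Every family is $\frac1r$-separated.

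\begin{lemma}\label{lem:kernel}
Let $\alpha>0$ and $0<\delta\le1$, let $j\ge1$ be an integer, and put $\Lambda=8(2/\delta)^{2\alpha r}$. Let $\cM$ be $\delta$-separated and $(\alpha,s)$-sparse, where $s\ge r(\Lambda d/j+1)$. Then, for every $d$-Leray complex $Y\supset X_\cM$, there is a set $B$ with $|B|\le\Lambda rd/j$ such that $|\tau\setminus B|\le j$ for all $\tau\in\cM\setminus Y$.
\end{lemma}
\begin{proof}
Let $t=\lfloor\Lambda d/j\rfloor+1$. Choose $\tau_1,\tau_2,\ldots\in\cM\setminus Y$ greedily, each with at least $j+1$ vertices outside the union of the previous ones. If fewer than $t$ sets can be chosen, their union is the required set $B$. Assume for contradiction that we obtain $\tau_1,\dots,\tau_t$. Let $W_0$ be their union, and let $\cM_0$ consist of the members of $\cM$ contained in $W_0$.

Since $|W_0|\le s$, every $\mathcal N\subset\cM_0$ satisfies $|\mathcal N|\le\alpha|\bigcup\mathcal N|$. By the max-flow min-cut theorem, there are probability distributions $\pi_\tau$ on the sets $\tau\in\cM_0$ such that $\sum_\tau\pi_\tau(v)\le\alpha$ for every vertex $v$. Choose $\varphi(\tau)\in\tau$ according to $\pi_\tau$. A \emph{rival} of $\tau_i$ is a set $\tau\in\cM_0\setminus\{\tau_i\}$ with $\varphi(\tau)\in\tau_i$. The expected number of rivals of $\tau_i$ is at most $\alpha r$, so with probability at least $1/2$ there are at most $2\alpha r$ of them.

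Independently of $\varphi$, form $R\subset W_0$ by keeping each vertex independently with probability $1-1/r$. Say that $\tau_i$ \emph{survives} if $R$ contains $\tau_i$ but none of its rivals. We have $\Pr(\tau_i\subset R)\ge1/4$. Given $\varphi$ and this event, each rival fails to lie in $R$ with probability at least $1-e^{-\delta}\ge\delta/2$. These are decreasing events, so by Harris' inequality
\[
\Pr(\tau_i\text{ survives})\ge\tfrac12\cdot\tfrac14\cdot(\delta/2)^{2\alpha r}=1/\Lambda .
\]
Fix an outcome with $m\ge t/\Lambda>d/j$ survivors, and let $W\subset R$ be their union.

Let $\tau\in\cM$ be contained in $W$, and let $\tau_i$ be any survivor containing $\varphi(\tau)$. As $\tau\subset R$, it is not a rival of $\tau_i$, so $\tau=\tau_i$. This shows that the survivors are the only members of $\cM$ inside $W$, and that for each survivor $\tau$ the vertex $\varphi(\tau)$ lies in no other survivor. Lemma \ref{lem:private} gives $|W|-m\le d$. But $|W|\ge(j+1)m$ by the greedy choice, so $jm\le d$, a contradiction.
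\end{proof}

Now let $n=rN$, and split $V$ into parts $V_1,\dots,V_r$ of size $N$. A \emph{transversal} is a set with exactly one vertex in each part. Given $\alpha,\beta>0$ and $r\le s\le n$, put
\begin{equation}\label{eq:m}
Q=\frac ns,\qquad m=\frac\alpha e\,nQ^{k-\beta},
\end{equation}
and let $\cM$ contain each transversal independently with probability $m/N^r$. This number is at most $\alpha rQ^{-\beta}$, which will be less than $1$ in our applications.

\begin{lemma}\label{lem:sparse}
If $\alpha k\ge1$, then $\cM$ fails to be $(\alpha,s)$-sparse with probability at most $\sum_{w\ge1}(eQ^{1-\alpha\beta})^w$.
\end{lemma}
\begin{proof}
A set of size $w$ contains at most $(w/r)^r$ transversals, and so on average at most $m(w/n)^r$ members of $\cM$. By \eqref{eq:chernoff}, some set of size $w$ contains more than $\alpha w$ members with probability at most
\[
\left(\frac{en}w\right)^w\left(\frac{em(w/n)^r}{\alpha w}\right)^{\alpha w}
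=\left[\frac{en}{w}\left(Q^{k-\beta}\left(\frac wn\right)^k\right)^{\alpha}\right]^w .
\]
Since $\alpha k\ge1$, the expression in square brackets is non-decreasing in $w$. At $w=s$ it equals $eQ^{1-\alpha\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Rounding $n$ down to a multiple of $r$ decreases $n/d$ by at most $1$, and the remaining vertices can be added back as vertices that lie in no missing face. Since $\varepsilon$ is arbitrary, we may assume $n=rN$.

\medskip\noindent\emph{Case 1.} Take
\[
\alpha=\tfrac32,\quad\beta=\tfrac34,\quad\delta=\tfrac1r,\quad j=1,\quad \Lambda=8(2r)^{3r},\quad s=5\Lambda rd .
\]
Fix $k$ and $0<\eta<1$, and let $Q\to\infty$. For $i\in[r]$ and $U\subset V\setminus V_i$ with $|U|\le d$, at most $N(d/k)^k$ transversals $\tau$ satisfy $\tau\setminus V_i\subset U$. The expected number of them in $\cM$ is at most
\[
\mu=m\left(\frac d{kN}\right)^k=c\,d\,Q^{1/4},
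\]
where $c>0$ depends only on $k$. There are at most $r(5e\Lambda rQ)^d$ pairs $(i,U)$. By \eqref{eq:chernoff} and Lemma \ref{lem:sparse}, for large $Q$ we can fix an $(\alpha,s)$-sparse family $\cM$ with $|\cM|\ge(1-\eta)m$ and
\begin{equation}\label{eq:U}
|\{\tau\in\cM:\ \tau\setminus V_i\subset U\}|\le(1+\eta)\mu\quad\text{for all such }(i,U).
\end{equation}

Let $Y\supset X_\cM$ be $d$-Leray, and let $B$ be given by Lemma \ref{lem:kernel}. Call $v\notin B$ \emph{crowded} if $\tau\setminus B=\{v\}$ for at least two sets $\tau\in\cM$. There are at most $3|B|$ crowded vertices, since otherwise some set of size $4|B|+1\le s$ would contain at least $6|B|+2$ members of $\cM$. By sparsity again, at most $6|B|$ members of $\cM$ lie in the union of $B$ and the crowded vertices.

Every other member of $\cM\setminus Y$ has exactly one vertex outside $B$, and this vertex is not crowded. Let $\mathcal F_i$ consist of those members for which it lies in $V_i$. Put $W_i=\bigcup\mathcal F_i$ and $U_i=W_i\setminus V_i\subset B$. Each vertex of $W_i\cap V_i$ lies in exactly one member of $\mathcal F_i$. Moreover, if $\tau\in\cM$ is contained in $W_i$, then $\tau\setminus B=\tau\cap V_i$ is a single vertex that is not crowded, so $\tau\in\mathcal F_i$. By Lemma \ref{lem:private},
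\[
|U_i|=|W_i|-|\mathcal F_i|\le d .
\]
So $|\mathcal F_i|\le(1+\eta)\mu$ by \eqref{eq:U}, and
\[
|\cM\setminus Y|\le r(1+\eta)\mu+6\Lambda rd\le r(1+2\eta)\mu
\]
for large $Q$. The number of $d$-Leray complexes needed is therefore at least
\[
\frac{(1-\eta)m}{r(1+2\eta)\mu}=\frac{1-\eta}{1+2\eta}\cdot\frac1r\left(\frac{kn}{rd}\right)^k ,
\]
which suffices if $\eta$ is small.

\medskip\noindent\emph{Case 2.} Let $\delta=\varepsilon/10$. Case 1 covers any bounded range of $k$, so assume $\delta r\ge4$. Take
\[
\alpha=\frac1{\delta r},\quad\beta=2\delta r,\quad j=\lfloor\delta r\rfloor,\quad\Lambda=8(2/\delta)^{2/\delta},\quad s=\lceil 2\Lambda/\delta+2\rceil d .
\]
Then $\alpha k\ge1$, $\alpha\beta=2$ and $s\ge r(\Lambda d/j+1)$. Also $N\ge Q$, and \eqref{eq:m} becomes
\[
m=\frac{N}{e\delta}\,Q^{k-2\delta r}=\frac{s}{e\delta r}\,Q^{(1-2\delta)r}.
\]
Let $Q\to\infty$ with $\delta$ fixed. The following estimates are uniform in $k$ and $d$. By Lemma \ref{lem:sparse}, $\cM$ is $(\alpha,s)$-sparse with probability $1-o(1)$.

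For a given transversal $\tau$, the expected number of other members $\tau'\in\cM$ with $|\tau\setminus\tau'|\le j$ is at most
\[
2^rN^j\frac m{N^r}\le\frac{2^r}{e\delta}\,Q^{j-2\delta r}\le\frac{(2Q^{-\delta})^r}{e\delta}=o(1).
\]
Delete every $\tau\in\cM$ for which such a $\tau'$ exists. The remaining family $\cM'$ is $\delta$-separated, and $|\cM'|\ge m/2$ with probability $1-o(1)$.

If $|B|=s$, the number of transversals with at most $j$ vertices outside $B$ is at most
\[
\binom rjN^j\left(\frac s{r-j}\right)^{r-j}\le4^rN^rQ^{-(1-\delta)r}.
\]
The expected number of them in $\cM$ is at most $\frac se4^rQ^{-\delta r}$, which is at most $s/(eQ^2)$ once $Q^{\delta/2}\ge4$. By \eqref{eq:chernoff}, with probability at least $1-(eQ)^sQ^{-2s}=1-o(1)$ their number is less than $s$ for every $B$.

Fix an outcome with all these properties. By Lemma \ref{lem:kernel}, $|\cM'\setminus Y|<s$ for every $d$-Leray complex $Y\supset X_{\cM'}$. So the number of $d$-Leray complexes needed for $X_{\cM'}$ is at least
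\[
\frac m{2s}=\frac{Q^{(1-2\delta)r}}{2e\delta r}\ge\left(\frac{Q^{1-2\delta}}2\right)^r .
\]
The ratio of $n/d$ to $Q$ depends only on $\varepsilon$, so this exceeds $(n/d)^{(1-\varepsilon)k}$ when $n/d$ is large in terms of $\varepsilon$.
\end{proof}

\section{Bets and coverings}\label{sec:bets}

A Tur\'an system can be built by attaching random variables to the subsets of $[n]$ and selecting the $k$-sets on which some unlikely event occurs. In this section we give a stronger notion of being unlikely, which ensures that the selected sets can be covered by few blocks. The number $k$ is fixed.

A \emph{scheme} assigns to every finite set $U$ a finite family $\xi_U=(\xi_x)_{x\in I(U)}$ of independent random variables, each with finitely many values. Every index $x$ has a non-empty \emph{support} $\supp(x)\subset U$ and an integer \emph{time}, and
\[
I(A)=\{x\in I(U):\ \supp(x)\subset A\}\quad\text{for }A\subset U .
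\]
We say that $A$ \emph{contains} the variables indexed by $I(A)$. A \emph{property} is a condition on $\xi_A$, for sets $A$ of size $k$. Schemes, properties and the bets defined next are all required to be invariant under relabelling of the vertices.

A \emph{bet} is a family of non-negative functions $g_x$ with two features. First, $g_x$ depends only on $\xi_x$ and on the variables of earlier times that are contained in $\supp(x)$. Second, the average of $g_x$ over $\xi_x$ is $1$, for all values of the other variables. The \emph{gain} of the bet on a set $A$ is
\[
D(A)=\prod_{x\in I(A)}g_x .
\]
The bet \emph{uses} the times of those $x$ for which $g_x$ is not identically $1$. Averaging over the variables in decreasing order of time gives
\begin{equation}\label{eq:martingale}
\mathbb E\,D(U)=1,\qquad \mathbb E\,[D(U)\mid\xi_A]=D(A)\quad\text{for }A\subset U .
\end{equation}

A property has \emph{cost at most $\kappa$} if there are finitely many bets, with gains $D_i$, and weights $\lambda_i\ge0$ with $\sum\lambda_i\le\kappa$, such that $\sum\lambda_iD_i(A)\ge1$ whenever $A$ has the property. Every property has cost at most $1$, and the cost of a union is at most the sum of the costs. The product of two bets that use disjoint sets of times is again a bet. This yields the \emph{product rule}: if two properties have costs at most $\kappa$ and $\kappa'$, by bets that use disjoint sets of times, then their intersection has cost at most $\kappa\kappa'$.

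\begin{lemma}\label{lem:transfer}
Let $\cP$ be a property of cost at most $\kappa$ in some scheme. Assume that, for all values of the variables, every $(k+1)$-set has a $k$-subset with $\cP$. Then, for fixed $d\ge k$ and all sufficiently large $n$,
\[
L(n,k,d)\le8\kappa\binom nk\Big/\binom dk .
\]
\end{lemma}
\begin{proof}
Let $D=\sum\lambda_iD_i$ be as in the definition of cost. Sample $\xi_{[n]}$, and give each $d$-set $U\subset[n]$ the weight
\[
y(U)=2D(U)\Big/\binom{n-k}{d-k}.
\]
By \eqref{eq:martingale} and Markov's inequality, the total weight is at most $4\kappa\binom nk/\binom dk$ with probability at least $1/2$. Note that $D(U)$ is bounded independently of $n$.

Fix a $k$-set $A$ and condition on $\xi_A$. By \eqref{eq:martingale}, the sum $\sum_{U\supset A}y(U)$ has mean $2D(A)$. Group the variables not contained in $A$ according to the largest element of $\supp(x)\setminus A$. Changing the group of a vertex $v$ affects only the sets $U$ containing $v$, so it changes the sum by $O(1/n)$. By the bounded differences inequality, the sum is at least $2D(A)-1$ with probability $1-e^{-\Omega(n)}$.

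Hence there is an outcome in which the total weight is as above, and $\sum_{U\supset A}y(U)\ge1$ for every $A$ with $\cP$. The $d$-sets containing two given distinct $k$-sets have total weight $O(1/n)$. Apply Theorem \ref{thm:kahn} to the hypergraph whose vertices are the $k$-sets with $\cP$, and in which each $U$ gives the edge formed by the vertices that are subsets of $U$. We obtain at most $8\kappa\binom nk/\binom dk$ blocks such that every $k$-set with $\cP$ lies in one of them.
\end{proof}

We will bound costs by a version of Chernoff's argument. Suppose that the variables of some time are $\{0,1\}$-valued \emph{coins}. Suppose that each coin has an integer \emph{level}, and is declared \emph{active} or not according to the earlier variables contained in its support. For a $k$-set $A$, consider the active coins of this time and of level $\ell$ that $A$ contains. Let $N(\ell)$ be the number of them that show $1$, and let $\mu(\ell)$ be the sum of their probabilities of showing $1$.

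\begin{lemma}\label{lem:coins}
Let $\theta,\gamma\in\Rea$, and let $w$ be a positive integer. Consider the property that the levels of the active coins of the given time in $A$ lie among some $w$ consecutive integers, and that
\begin{equation}\label{eq:exponent}
\theta N(\ell)-(e^\theta-1)\mu(\ell)\ge\gamma
\end{equation}
for some $\ell$. This property has cost at most $we^{-\gamma}$, by bets that use only the given time.
\end{lemma}
\begin{proof}
We may assume $\gamma>0$. For each residue class modulo $w$, define a bet by
\[
g_x=\frac{e^{\theta\xi_x}}{1+p_x(e^\theta-1)}\ge \exp\big(\theta\xi_x-p_x(e^\theta-1)\big),\qquad p_x=\Pr(\xi_x=1),
\]
for the active coins $x$ with level in this class, and by $g_x=1$ for all other $x$. Give each bet the weight $e^{-\gamma}$. If $A$ has the property, then it contains active coins of level $\ell$, and of no other level congruent to $\ell$. So the bet for the class of $\ell$ gains at least $e^\gamma$ on $A$.
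\end{proof}

\section{Upper bounds on lottery numbers}\label{sec:upper}

We now construct the scheme that proves Theorem \ref{thm:lottery}. The vertices are coloured at random, and there is one round for each colour. As in \cite{pikhurko}, in round $i$ a $(k+1)$-set tests the sets obtained by deleting one vertex from its $i$-th colour class. A successful test determines the vertex to delete. If all tests fail, which is fairly unlikely, we pass to the next round.

A bet on a test cannot depend on the size of the colour class in the surrounding $k$-set. Guessing this size would cost an unbounded factor, the factor $w$ of Lemma \ref{lem:coins}. To avoid this, we attach each test to a random \emph{key}. Keys are arranged so that a set usually contains only keys whose level is close to the size of its colour class, and so that the exceptions have small cost.

Fix absolute integer constants $M$, $M'$ and $k_0$, each sufficiently large in terms of the previous ones, and let $k\ge k_0$. Put $J=\lceil\log_4k\rceil$ and $z_i=k/2^{i+2}$ for $i\in[J]$, so that $\sqrt k/8\le z_i\le k/8$. At the earliest time each vertex receives a colour, which is $i\in[J]$ with probability $3z_i/(2k)$ and $0$ otherwise. Different rounds have separate variables and disjoint sets of times.

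We describe round $i$. Write $z=z_i$. Call the vertices of colour $i$ \emph{red} and all others \emph{blue}. The levels are the integers in $[z,2z]$. Let $S$ be the least integer with $16^S\ge z$, and for $s\ge1$ put
\[
\nu_s=M8^s,\qquad\rho_s=16^{-s},\qquad w_s=\nu_s/\rho_s,\qquad u_s=\exp(2^{1-s}).
\]
For $s<S$, let $c_s=\lceil\rho_sz\rceil$ if $s$ is odd and $c_s=\lceil\rho_sk\rceil$ if $s$ is even. Since $\rho_sz>1$, rounding increases these numbers by a factor of at most $2$.

\begin{enumerate}
\item For each level $\ell$, take $\nu_S$ formal symbols. They are the \emph{words} of stage $S$ and level $\ell$, and all of them are \emph{keys}. They involve no vertices, so every set contains them.

\item For $s=S-1,\dots,1$, at successive times, a word of stage $s$ and level $\ell$ is a word $\sigma$ of stage $s+1$ and level $\ell$ followed by a sequence of $c_s$ vertices, with repetitions allowed. Each such word has a coin, supported on the set of all vertices in the word. The coin is active if $\sigma$ is a key and the $c_s$ appended vertices are all red (for odd $s$) or all blue (for even $s$). It shows $1$ with probability $\frac18\ell^{-c_s}$ for odd $s$, and $\frac18(k-\ell)^{-c_s}$ for even $s$. The word is a key if its coin is active and shows $1$.

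\item At the last time of the round, a \emph{test} of level $\ell$ is a pair $(\sigma,K)$, where $\sigma$ is a word of stage $1$ and level $\ell$, and $K$ is a set of $\ell-1$ vertices. Each test has a coin, supported on $K$ together with the vertices of $\sigma$, that shows $1$ with probability $p=M'/z$. It is active if $\sigma$ is a key, all vertices of $K$ are red, and $K$ includes every red vertex of $\sigma$. The test is \emph{successful} if its coin is active and shows $1$.
\end{enumerate}

A $k$-set $A$ is \emph{admissible} for this round if its number $a$ of red vertices lies in $[z,2z]$. For such a set, let $N_s(\ell)$ be the number of keys of stage $s$ and level $\ell$ in $A$. For $s<S$, let $\mu_s(\ell)$ be the corresponding sum of probabilities from Lemma \ref{lem:coins}. Put $j_s(\ell)=a-\ell$ for odd $s$, and $j_s(\ell)=\ell-a$ for even $s$.

The number $\mu_s(\ell)$ equals $\frac18N_{s+1}(\ell)$ times $(a/\ell)^{c_s}$ or $((k-a)/(k-\ell))^{c_s}$, according to the parity of $s$. We have $a,\ell\in[z,2z]$ and $k-a,k-\ell\in[3k/4,k]$, so the mean value theorem for the logarithm gives
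\begin{equation}\label{eq:mu}
\mu_s(\ell)=\tfrac18N_{s+1}(\ell)\exp\big(\beta\rho_sj_s(\ell)\big)\quad\text{for some }\beta\in[\tfrac12,3].
\end{equation}

For an integer $t\ge1$, an admissible set $A$ is \emph{$t$-regular at stage $s$} if for all levels $\ell$
\begin{gather}
N_s(\ell)\le t\,u_s\nu_s\exp(4\rho_s|a-\ell|),\label{eq:R1}\\
N_s(\ell)=0\quad\text{whenever}\quad j_s(\ell)\le-tw_s.\label{eq:R2}
\end{gather}
It is \emph{$t$-regular} if this holds at all stages $1,\dots,S$. Both conditions always hold at stage $S$, since $|a-\ell|\le z<w_S$. For sufficiently large $t$, every admissible set is $t$-regular.

Let $0\le s<S$. If $A$ is $t$-regular at all stages greater than $s$, then
\begin{equation}\label{eq:window}
N_{s+1}(\ell)>0\quad\text{implies}\quad|a-\ell|<tw_{s+2}.
\end{equation}
This is clear if $s+1=S$. Otherwise $N_{s+2}(\ell)>0$ as well, and we apply \eqref{eq:R2} at stages $s+1$ and $s+2$, which have opposite parities. So for such sets Lemma \ref{lem:coins} applies, with $w=2tw_{s+2}$, to the coins of stage $s$ if $s\ge1$, and to the tests if $s=0$.

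\begin{lemma}\label{lem:regular}
Being admissible but not $t$-regular has cost at most $2^{-t}/16$. Being $1$-regular with $N_1(a)=0$ has cost at most $1/16$. In both cases the bets use only the times of the words of this round.
\end{lemma}
\begin{proof}
Let $A$ be admissible but not $t$-regular. Let $s<S$ be the largest stage at which regularity fails, and put $\delta=2^{-s}$, so that $u_{s+1}=e^{-\delta}u_s$. We show that \eqref{eq:exponent} holds for the coins of stage $s$ with $\gamma=tM2^s/6$ and one of two values of $\theta$.
\begin{enumerate}
\item Suppose that \eqref{eq:R1} fails for $\ell$, and let $H\ge t\nu_s$ be its right-hand side. By \eqref{eq:mu}, and \eqref{eq:R1} at stage $s+1$,
\[
\mu_s(\ell)\le t\,u_{s+1}\nu_s\exp\big((\tfrac14+3)\rho_s|a-\ell|\big)\le e^{-\delta}H .
\]
For $\theta=\delta$, the left-hand side of \eqref{eq:exponent} is at least
\[
(\delta-1+e^{-\delta})H\ge\delta^2H/3\ge\gamma .
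\]
\item Suppose that \eqref{eq:R2} fails for $\ell$. Then $N_s(\ell)\ge1$ and $\rho_sj_s(\ell)\le-t\nu_s$. The same two facts now give
\[
\mu_s(\ell)\le t\,u_{s+1}\nu_s\exp\big((\tfrac14-\tfrac12)\rho_s|a-\ell|\big)\le e\,t\nu_se^{-t\nu_s/4}\le e^{-t\nu_s/5},
\]
since $M$ is large. For $\theta=t\nu_s/5$, the left-hand side of \eqref{eq:exponent} is at least $\theta-1\ge\gamma$.
\end{enumerate}
By \eqref{eq:window} and Lemma \ref{lem:coins}, the total cost is at most
\begin{equation}\label{eq:sum}
\sum_{s\ge1}4tM\,128^{s+2}\exp(-tM2^s/6).
\end{equation}
If $M$ is large, this is at most $2^{-t}/16$ for all $t\ge1$.

Now let $A$ be $1$-regular with $N_1(a)=0$. Let $s$ be the largest stage with $N_s(a)<\nu_s/u_s$. Then $s<S$, and with $\delta=2^{-s}$ we have
\[
\mu_s(a)=\tfrac18N_{s+1}(a)\ge e^\delta\nu_s/u_s>e^\delta N_s(a).
\]
For $\theta=-\delta$ and $\ell=a$, the left-hand side of \eqref{eq:exponent} is at least
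\[
e^{-\delta}\mu_s(a)\,(e^\delta-1-\delta)\ge\frac{\nu_s}{u_s}\cdot\frac{\delta^2}2\ge\frac{M2^s}6 .
\]
So the cost is bounded by \eqref{eq:sum} with $t=1$.
\end{proof}

Let $\cR_i$ be the property that $A$ is admissible for round $i$ and contains no successful test of level $a$ in this round. Let $\cW_i$ be the property that $A$ is admissible for round $i$ and contains a successful test of level $a+1$ in this round.

\begin{lemma}\label{lem:round}
The cost of $\cR_i$ is at most $1/4$, and the cost of $\cW_i$ is at most $C_1/z_i$, where $C_1$ is an absolute constant. The bets use only the times of round $i$.
\end{lemma}
\begin{proof}
Suppose that $A$ has $\cR_i$, is $1$-regular, and contains a key $\sigma$ of stage $1$ and level $a$. This key has at most $\sum_s2\rho_sz\le z/2$ red vertices. Each red vertex $v\in A$ that is not in $\sigma$ gives an active test $(\sigma,K)$ of level $a$, where $K$ consists of the red vertices of $A\setminus\{v\}$. So the tests satisfy $\mu(a)\ge pz/2=M'/2$ and $N(a)=0$. By Lemma \ref{lem:coins} with $\theta=-1$, this case has cost at most $2w_2e^{-M'/4}\le1/8$. By Lemma \ref{lem:regular}, the other cases of $\cR_i$ together have cost at most $1/8$.

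Next, suppose that $A$ has $\cW_i$ and is $t$-regular. In an active test $(\sigma,K)$ of level $a+1$ in $A$, the set $K$ must consist of all the red vertices of $A$. By \eqref{eq:R1}, the number of these tests is
\[
N_1(a+1)\le 8e^{5/4}tM\le 30tM .
\]
So the tests satisfy $N(a+1)\ge1$ and $\mu(a+1)\le\mu_0$, where $\mu_0=30tMp$. If $\mu_0\le1$, Lemma \ref{lem:coins} with $\theta=\ln(1/\mu_0)$ and $\gamma=\theta-1$ bounds the cost by $2tw_2e\mu_0$. If $\mu_0>1$, the same bound is trivial. Only the time of the tests is used.

Split $\cW_i$ according to the least $t$ for which $A$ is $t$-regular. If $t\ge2$, then $A$ is not $(t-1)$-regular. By Lemma \ref{lem:regular} and the product rule, the cost of $\cW_i$ is at most
\[
\sum_{t\ge1}2^{1-t}\cdot60e\,t^2w_2M\cdot\frac{M'}{z}=\frac{C_1}z .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fixed}
There is an absolute constant $C_0$ such that, for fixed $d\ge k\ge1$ and all sufficiently large $n$, we have $L(n,k,d)\le\frac{C_0}{k+1}\binom nk/\binom dk$.
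\end{proposition}
\begin{proof}
For $k<k_0$, apply Lemma \ref{lem:transfer} to the property that always holds. Let $k\ge k_0$, and use the scheme above.

Let $\cB$ be the property that, for some $i\in[J]$, the number $a_i$ of vertices of colour $i$ in $A$ lies outside $[z_i+1,2z_i-1]$. Bet on the colour of each vertex by the function proportional to $e^\theta$ on colour $i$ and to $1$ on the other colours. The gain is at least $\exp(\theta a_i-\frac32(e^\theta-1)z_i)$. If $a_i$ is outside the interval, this is at least $e^{z_i/20-1}$ for $\theta=\ln\frac43$ or for $\theta=\ln\frac23$. So $\cB$ has cost at most $2Je^{1-\sqrt k/160}\le1/k$. Let
\[
\cP=\cB\ \cup\ \bigcup_{i=1}^J(\cR_1\cap\dots\cap\cR_{i-1}\cap\cW_i)\ \cup\ (\cR_1\cap\dots\cap\cR_J).
\]
By Lemma \ref{lem:round} and the product rule, the cost of $\cP$ is at most
\[
\frac1k+\sum_{i=1}^J4^{1-i}\,\frac{2^{i+2}C_1}k+4^{-J}\le\frac{16C_1+2}k .
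\]

By Lemma \ref{lem:transfer}, it remains to find a $k$-subset with $\cP$ in an arbitrary $(k+1)$-set $E$. We may assume that no $k$-subset of $E$ has $\cB$. Then all of them are admissible for all rounds, and the number $\ell_i$ of vertices of colour $i$ in $E$ lies in $[z_i+1,2z_i]$.

Suppose that $E$ contains a successful test $(\sigma,K)$ of round $i$ and level $\ell_i$ for some $i$, and take the least such $i$. Let $v$ be the unique vertex of colour $i$ in $E\setminus K$. It does not occur in $\sigma$, because the test is active. So $E\setminus\{v\}$ contains the test and has $\cW_i$. For $i'<i$, the set $E\setminus\{v\}$ still has $\ell_{i'}$ vertices of colour $i'$, so it has $\cR_{i'}$ by the choice of $i$.

If there is no such test, let $v\in E$ have colour $0$. Such a vertex exists since $\sum\ell_i\le k/2$. Then $E\setminus\{v\}$ has all of $\cR_1,\dots,\cR_J$.
\end{proof}

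\begin{proof}[Proof of Theorem \ref{thm:lottery}]
Clearly $L(n,1,d)\le\lceil n/d\rceil$, so let $k\ge2$. Proposition \ref{prop:fixed} covers the finitely many values $d<2k^2$. For $d\ge2k^2$, put
\[
g=\lfloor d/(2k^2)\rfloor,\qquad d'=\lfloor d/g\rfloor,\qquad n'=\lceil n/g\rceil .
\]
Then $2k^2\le d'\le4k^2$ and $n'\ge n/d$. Split the ground set into $n'$ groups of size at most $g$. On the set of groups, take a family attaining $L(n',k,d')$, together with all $(k-1)$-subsets. Replacing each of these sets by the union of its groups gives blocks of size at most $d$.

A $(k+1)$-set that meets $k+1$ groups has $k$ elements in a block of the first kind. Any other $(k+1)$-set has $k$ elements in a block of the second kind: if it meets exactly $k$ groups, we omit a vertex that is alone in its group. By Proposition \ref{prop:fixed}, as $n/d\to\infty$ with $k$ fixed,
\[
L(n,k,d)\le L(n',k,d')+\binom{n'}{k-1}\le\frac{C_0+o(1)}{k+1}\left(\frac{n'}{d'-k}\right)^k .
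\]
Now $gn'=(1+o(1))n$ and $g(d'-k)\ge d-g(k+1)\ge(1-1/k)d$. Since $(1-1/k)^{-k}\le4$ and $(n/d)^k\le\binom nk/\binom dk$, the theorem follows.
\end{proof}

\section{Boxicity of complexes with small missing faces}\label{sec:box}

To pass from blocks to convex sets we use a variant of \cite[Theorem 4]{lew}, which in turn builds on ideas of Wegner \cite{wegner67}. Lew's construction starts from a non-face of size $d+1$ and uses a simplex. Here the set is arbitrary, of size at most $d$, and we use a cube.

\begin{lemma}\label{lem:cube}
Let $X$ be a complex on vertex set $V$, and let $U\subset V$ with $|U|\le d$. Then there is a $d$-representable complex $Y\supset X$ on $V$ that contains no missing face $\tau$ of $X$ with $|\tau\setminus U|\le1$. Consequently, $b(n,k,d)\le L(n,k,d)$ for $n>k$.
\end{lemma}
\begin{proof}
For $\sigma\in X$, let $p_\sigma\in\Rea^U$ be the indicator vector of $\sigma\cap U$. Let $Y$ be the nerve of the polytopes
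\[
C_v=\conv\{p_\sigma:\ v\in\sigma\in X\},\qquad v\in V .
\]
Since $p_\sigma\in\bigcap_{v\in\sigma}C_v$, we have $X\subset Y$.

Let $\tau$ be a missing face with $|\tau\setminus U|\le1$, and choose $v\in\tau$ with $\tau\setminus\{v\}\subset U$. Suppose that $x\in\bigcap_{u\in\tau}C_u$. Then $x_u=1$ for all $u\in\tau\setminus\{v\}$. Write $x$ as a convex combination of points $p_\sigma$ with $v\in\sigma\in X$. Any $\sigma$ with a positive coefficient contains $\tau$, which is impossible. Hence $\tau\notin Y$.

Finally, assume $h(X)\le k<|V|=n$, and take a family of blocks attaining $L(n,k,d)$. Each missing face lies in a $(k+1)$-set, so it has at most one vertex outside some block. Thus $X$ is the intersection of the complexes $Y$ associated with the blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound in part 2 follows from case 1 of Theorem \ref{thm:lower}, because $(k/(k+1))^k>1/e$. Together with $b(n,k,d)\ge1$, which suffices when $n/d$ is bounded in terms of $k$, it gives the lower bound in part 1. Part 3 follows from case 2 of Theorem \ref{thm:lower}.

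For the upper bound in part 1, split the vertices into $n'=\lceil n/\lfloor d/k\rfloor\rceil$ groups of size at most $d/k$. We have $k\le n'\le3kn/d$. Every missing face has at most one vertex outside some union of $k$ groups. Applying Lemma \ref{lem:cube} to these unions gives
\[
b(n,k,d)\le\binom{n'}k\le\left(\frac{3en}d\right)^k\le\left(\frac{9n}d\right)^k .
\]

The first upper bound in part 2 follows from Lemma \ref{lem:cube} and Theorem \ref{thm:lottery}. For the last inequality, note that $\binom nk/\binom dk\le(n/d)^k\prod_{i=0}^{k-1}(1-i/d)^{-1}$, and that with $x=k/d$,
\[
-\sum_{i=0}^{k-1}\ln\left(1-\frac id\right)\le-d\int_0^x\ln(1-y)\,dy=d\big(x+(1-x)\ln(1-x)\big)\le \frac{k^2}d .\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Theorem \ref{thm:main} gives the order of $b(n,k,d)$ for every fixed $k$, but we have not determined its dependence on $k$ in all ranges. For $k<d<k^2$ and large $n/d$, the two bounds in part 2 differ by a factor $O(e^{k^2/d})$. At $d=k$ the upper bound has the right order, by the results of \cite{lew} and \cite{rodl}. We do not know whether this remains true throughout $k<d<k^2$.

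When $n/d$ is not large in terms of $k$, our constant $c_k$ is very small, and part 3 loses a factor $(n/d)^{o(k)}$. We propose the following strengthening:

\begin{conjecture}
There is an absolute constant $c>0$ such that $b(n,k,d)\ge(cn/d)^k$ for all $1\le k\le d\le n$.
\end{conjecture}

The leading constant is also unknown, already for $k=2$. Let $d\to\infty$ and $n/d\to\infty$. Theorem \ref{thm:lower} gives $b(n,2,d)\ge(\frac4{27}-o(1))(n/d)^2$. Splitting the vertices into two halves and covering the pairs inside each half by blocks gives $b(n,2,d)\le(\frac12+o(1))(n/d)^2$.

\begin{conjecture}
For every fixed $k$, the ratio $b(n,k,d)/(n/d)^k$ converges as $d\to\infty$ and $n/d\to\infty$.
\end{conjecture}

\end{document}
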